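\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tpn}{Tpn}
\DeclareMathOperator{\Tcn}{Tcn}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\lto{\longrightarrow}
\def\vphi{\varphi}
\newcommand{\dtext}[1]{\emph{\textbf{#1}}}

\title{Products of maximal tori and the Coxeter number}
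\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies how many maximal tori it takes to fill a reductive group.
A simple group with Coxeter number $h$ has the dimension of $h+1$ maximal tori.
Given a split adjoint group of any simple type, we construct $h+1$ split maximal tori whose multiplication map is an open immersion over $\Z$.
This determines Szab\'o's toric packing number for all reductive groups over algebraically closed fields.
We then show that every split reductive group over an algebraically closed field, a local field of characteristic zero or a large finite field is a product of $h+3$ split maximal tori.
Over a finite field at least $h+2$ are necessary.
Finally, we prove that $h+2$ maximal tori suffice for every compact connected Lie group.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Every rotation of three-space is a product of three rotations about fixed axes. In other words, $\SO(3)$ is a product of three maximal tori, which is the least number that its dimension allows. A simple group $G$ of rank $r$ and Coxeter number $h$ has dimension $r(h+1)$, so that at least $h+1$ maximal tori are needed in general. It is natural to ask how close to this bound one can get.

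The question has come up in several places. Huhtanen and Per\"am\"aki showed in \cite{HP} that a complex $n\times n$ matrix is a product of $2n-1$ diagonal and circulant matrices. For the unitary group, the number of tori is the number of layers of phase shifters in a universal interferometer (cf.\ \cite{Clements}, \cite{BellWalmsley}, \cite{GQ}). For finite simple groups, Liebeck, Nikolov and Shalev asked in \cite{LNS} how many conjugates of a given subset are needed to write the group as their product. In bounded rank, Gill, Pyber, Short and Szab\'o showed in \cite{GPSS} that the counting bound is correct up to a constant factor.

A systematic study for algebraic groups was begun by D.\ R.\ Szab\'o in \cite{Szabo}. He introduced the toric packing number $\Tpn(G)$, the largest number of split maximal tori with injective multiplication map, and the toric covering number $\Tcn(G)$, the least number with surjective multiplication map. For a reductive group over an algebraically closed field, he proved
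\[
 1\ \leq\ \Tpn(G)\ \leq\ \frac{\dim G}{\rk G}\ \leq\ \Tcn(G)\ \leq\ 2\dim G-2\rk G+2 .
\]
For $\PGL_n$, where $h=n$, he went much further. Using the action on projective frames, he showed that $\Tpn=n+1$ and $\Tcn\leq n+2$, and that $\Tcn=n+2$ over large finite fields. For the other types, the displayed estimates leave a wide gap. They place the packing number of $E_8$ between $1$ and $31$, and its covering number between $31$ and $482$.

Here we treat all types by one method. We determine the packing number of every reductive group over an algebraically closed field; it is $h+1$ for an adjoint simple group. We prove that the covering number is at most $h+3$. Thus it exceeds the bound given by the dimension by at most $2$, independently of the type. The same estimate holds for all isogeny types over large finite fields, and so it applies to the finite simple Chevalley groups. For these, the least number of conjugates of the split torus whose product is the group is $h+2$ or $h+3$.

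We do not find the exact covering number. Szab\'o conjectures that $n+1$ maximal tori never cover $\PGL_n$ over an algebraically closed field, and we leave this open for $n\geq 3$. For $\PGL_n$ itself, his bound $n+2$ is better than ours by one.

The text is arranged in six sections. In section \ref{section:packings}, we recall the definitions and collect the bounds that come from counting.

In section \ref{section:layers}, we cut Steinberg's ordering of the roots into $h$ \dtext{layers}, each of which is a basis of the root lattice. Every layer is parametrized by one maximal torus. This yields the open immersion of Theorem \ref{thm:open} and the packing number.

In section \ref{section:split}, we add one torus at each end of the product in order to reach the remaining elements (Theorem \ref{thm:cover}).

In section \ref{section:compact}, we turn to compact Lie groups, for which we extend the rectangular interferometer of Clements et al.\ and Bell and Walmsley to all root systems (Theorem \ref{thm:compact}).

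In section \ref{section:summary}, we compare the upper and lower bounds (Theorem \ref{thm:summary}). We close with some remarks on products of exactly $h+1$ tori and on the questions that remain.

\section{Toric packings and coverings}\label{section:packings}

\subsection{Split reductive groups}\label{subsection:notation}

Throughout, $G$ is a split connected reductive group with split maximal torus $T$, root system $\Phi\neq\varnothing$ and Weyl group $W$. We regard $G$ as a group scheme over $\Z$, and $k$ denotes a field. General references are \cite{Springer} and \cite{Conrad}.

We fix a system of positive roots. The groups $U$ and $U^-$ are generated by the positive and the negative root subgroups, respectively, and $B^-=TU^-$. The root subgroups are parametrized by homomorphisms $x_\beta$ that satisfy
\[
 t\,x_\beta(a)\,t^{-1}\ =\ x_\beta(\beta(t)a)\qquad\text{for } t\in T .
\]
We choose representatives $\dot w\in G(\Z)$ of the elements $w\in W$. We denote by $\lambda:\Gm\to T$ the sum of the positive coroots, so that $\langle\beta,\lambda\rangle>0$ for every positive root $\beta$.

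We will use the following standard facts (cf.\ \cite[section 5.1]{Conrad} and \cite[Chapter 8]{Springer}).
\begin{itemize}
 \item The product of the positive root subgroups, taken in any fixed order, maps isomorphically onto the scheme $U$. The same holds for $U^-$.
 \item Multiplication $U\times U^-\times T\to G$ is an open immersion. Its image is the \dtext{big cell} $C=UB^-$.
 \item The group $G(k)$ is the union of the sets $U(k)\,\dot w\,B^-(k)$, where $w\in W$.
\end{itemize}

An irreducible root system of rank $r$ with Coxeter number $h$ has $rh$ roots. If $\Phi$ is reducible, then $h$ stands for the largest and $h_{\min}$ for the smallest Coxeter number of an irreducible component.

\subsection{The packing number and the covering number}

\begin{definition}[Szab\'o]
 Split maximal tori $T_1,\dotsc,T_m$ of $G_k$ form a \dtext{packing} if the multiplication map
 \[
  T_1(k)\times\dotsb\times T_m(k)\ \lto\ G(k)
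 \]
 is injective, and they form a \dtext{covering} if it is surjective. The \dtext{toric packing number} $\Tpn(G_k)$ is the supremum of the lengths $m$ of the packings. The \dtext{toric covering number} $\Tcn(G_k)$ is the infimum of the lengths of the coverings.
\end{definition}

It is convenient to work with the single torus $T$ and to insert constants between its copies.

\begin{lemma}\label{lemma:translate}
 Let $u_1,\dotsc,u_m\in G(k)$. Put $g_0=1$, $g_i=u_1\dotsm u_i$ and $T_i=g_iTg_i^{-1}$. Under the isomorphisms $T\to T_i$ given by conjugation, the multiplication map of $T_0,\dotsc,T_m$ becomes
 \[
  (t_0,\dotsc,t_m)\ \longmapsto\ t_0u_1t_1u_2\dotsm u_mt_m\cdot g_m^{-1}.
 \]
\end{lemma}

\begin{proof}
 We have $g_{i-1}^{-1}g_i=u_i$ for $i=1,\dotsc,m$.
\end{proof}

\subsection{Bounds from counting}

The following estimates rest on the same comparison of sizes as those in \cite{Szabo}.

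\begin{proposition}\label{prop:counting}\
 \begin{enumerate}
  \item If $k$ is algebraically closed, then $\Tpn(G_k)\leq h_{\min}+1$ and $\Tcn(G_k)\geq h+1$.
  \item If $k=\F_q$, then $\Tcn(G_k)\geq h+2$. More precisely, the image of $G(k)$ in the adjoint group is not a product of $h+1$ conjugates of the image of $T(k)$.
  \item If $k=\F_q$ with $(q-1)^{h+2}\geq q^{h+1}$ and $G$ is adjoint and simple, then $\Tpn(G_k)\leq h+1$.
 \end{enumerate}
\end{proposition}

\begin{proof}
 (1): A packing of $G$ restricts to a packing of each almost simple normal subgroup, and a covering of $G$ maps to a covering of each adjoint simple quotient. For a simple group, an injective morphism $T^m\to G$ requires $mr\leq r(h+1)$, and a surjective one requires $mr\geq r(h+1)$.

 (2): Consider an adjoint simple quotient of $G$ with Coxeter number $h$, say of rank $r$. Let $\overline T$ be the image of $T(k)$ in it. Then $\#\overline T\leq(q-1)^r$, and so a product of $h+1$ conjugates of $\overline T$ has at most $(q-1)^{rh}\cdot\#\overline T$ elements. On the other hand, the image of $C(k)$ has $q^{rh}\cdot\#\overline T$ elements.

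 (3): The order formula for $G(\F_q)$ gives $\#G(\F_q)<q^{r(h+1)}\leq(q-1)^{r(h+2)}$.
\end{proof}

\section{Layers of roots}\label{section:layers}

\subsection{Steinberg's ordering}\label{subsection:steinberg}

Assume for the moment that $\Phi$ is irreducible of rank $r$, and put $N=rh/2$. Since the Dynkin diagram is a tree, we can number the simple roots in such a way that $\alpha_1,\dotsc,\alpha_s$ are mutually orthogonal and $\alpha_{s+1},\dotsc,\alpha_r$ are mutually orthogonal. We extend the simple roots $\alpha_j$ and the simple reflections $s_j$ periodically to all $j\geq1$, and we put
\[
 \beta_j\ =\ s_1s_2\dotsm s_{j-1}(\alpha_j).
\]
The following result is proved in \cite{Steinberg}; see also \cite[section 3]{BradyWatt}.

\begin{theorem}[Steinberg]\label{thm:steinberg}
 The roots $\beta_1,\dotsc,\beta_N$ are the positive roots, and the roots $\beta_{N+1},\dotsc,\beta_{2N}$ are the negative roots. In particular, $s_1\dotsm s_N$ is a reduced expression for the longest element of $W$.
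\end{theorem}

\begin{definition}
 For $m=1,\dotsc,h$, the \dtext{$m$-th layer} of $\Phi$ is the ordered set
 \[
  \Delta_m\ =\ (\beta_{(m-1)r+1},\dotsc,\beta_{mr}).
 \]
 If $\Phi$ is reducible, then $\Delta_m$ is the concatenation of the $m$-th layers of those components whose Coxeter number is at least $m$.
\end{definition}

\begin{lemma}\label{lemma:basis}
 The layers form a partition of $\Phi$. Each layer is part of a basis of the root lattice $\Z\Phi$, and it is a basis if $\Phi$ is irreducible.
\end{lemma}

\begin{proof}
 We may assume that $\Phi$ is irreducible. The first claim is contained in Theorem \ref{thm:steinberg}. For $j\leq r$, the root $\beta_j$ lies in $\alpha_j+\Z\alpha_1+\dotsb+\Z\alpha_{j-1}$. Hence $\Delta_1$ is a basis. The Coxeter element $c=s_1\dotsm s_r$ satisfies $\beta_{j+r}=c(\beta_j)$, and so $\Delta_m=c^{m-1}(\Delta_1)$ is a basis as well.
\end{proof}

\subsection{An open torus in the big cell}\label{subsection:open}

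From now on, $\Phi$ carries the total order obtained by listing $\Delta_1,\dotsc,\Delta_h$ one after another. All products over sets of roots are taken in this order.

Within each irreducible component, the positive roots precede the negative ones, and root subgroups of different components commute. Consequently
\[
 \prod_{\beta\in\Phi}x_\beta(a_\beta)\ =\ \prod_{\beta>0}x_\beta(a_\beta)\cdot\prod_{\beta<0}x_\beta(a_\beta),
\]
and the morphism
\[
 \A^\Phi\times T\ \lto\ C,\qquad \bigl((a_\beta),t\bigr)\ \longmapsto\ \prod_{\beta\in\Phi}x_\beta(a_\beta)\cdot t
\]
is an isomorphism of schemes. We call the resulting functions $a_\beta$ on $C$ the \dtext{root coordinates}. For $\beta>0$, the function $a_\beta$ is invariant under right multiplication by $B^-$.

Define elements of $G(\Z)$ by
\[
 u_m\ =\ \prod_{\beta\in\Delta_m}x_\beta(1)\qquad\text{for } m=1,\dotsc,h .
\]

\begin{lemma}\label{lemma:coordinates}
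 Let $t_0,\dotsc,t_h$ be points of $T$, and put $\tau_m=t_0\dotsm t_m$. Then
 \[
  t_0u_1t_1u_2\dotsm u_ht_h\ =\ \prod_{m=1}^h\ \prod_{\beta\in\Delta_m}x_\beta\bigl(\beta(\tau_{m-1})\bigr)\ \cdot\ \tau_h .
 \]
\end{lemma}

\begin{proof}
 The left hand side equals $(\tau_0u_1\tau_0^{-1})(\tau_1u_2\tau_1^{-1})\dotsm(\tau_{h-1}u_h\tau_{h-1}^{-1})\,\tau_h$.
\end{proof}

\begin{theorem}\label{thm:open}
 Let $G$ be adjoint and simple, and put $T_m=(u_1\dotsm u_m)\,T\,(u_1\dotsm u_m)^{-1}$ for $m=0,\dotsc,h$. Then the multiplication map
 \[
  T_0\times T_1\times\dotsb\times T_h\ \lto\ G
 \]
 is an open immersion of schemes over $\Z$. In particular, these tori form a packing over every field.
\end{theorem}

\begin{proof}
 By Lemma \ref{lemma:translate}, it is enough to consider the map of Lemma \ref{lemma:coordinates}. The substitution $(t_0,\dotsc,t_h)\mapsto(\tau_0,\dotsc,\tau_h)$ is an automorphism of $T^{h+1}$. Since $G$ is adjoint, the character group of $T$ is $\Z\Phi$. By Lemma \ref{lemma:basis}, the characters in $\Delta_m$ therefore define an isomorphism $T\to\Gm^{\Delta_m}$. Thus our map is an isomorphism of $T^{h+1}$ onto the open subscheme $\Gm^\Phi\times T$ of $\A^\Phi\times T\simeq C$.
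\end{proof}

\begin{corollary}\label{cor:packing}
 Let $k$ be algebraically closed, and let $Z$ be the centre of $G$. Then $\Tpn(G_k)=h_{\min}+1$ if $Z(k)$ is trivial, and $\Tpn(G_k)=1$ otherwise.
\end{corollary}

\begin{proof}
 Every maximal torus contains $Z$. Hence two tori never form a packing if $Z(k)\neq1$, as observed in \cite{Szabo}.

 If $Z(k)=1$, then the map to the adjoint group is bijective on $k$-points, and so is its restriction to any maximal torus. We may thus assume that $G$ is a product of adjoint simple groups. In each factor, take the first $h_{\min}+1$ tori of Theorem \ref{thm:open}. Their products over the factors are maximal tori that form a packing of $G$. The opposite inequality is Proposition \ref{prop:counting} (1).
\end{proof}

\begin{remark}
 Differentiating the map of Theorem \ref{thm:open} at the identity gives a decomposition $\Lie G=\Lie T_0\oplus\dotsb\oplus\Lie T_h$ over $\Z$.
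\end{remark}

\subsection{Examples of layers}

\subsubsection{Type $A_2$}
Here $h=3$, and the layers are
\[
 (\alpha_1,\ \alpha_1+\alpha_2),\qquad(\alpha_2,\ -\alpha_1),\qquad(-\alpha_1-\alpha_2,\ -\alpha_2).
\]
The second layer contains roots of both signs. This happens because $h$ is odd.

\subsubsection{Type $B_2$}
Let $\alpha_1$ be short. Then $h=4$, and the layers are
\[
 (\alpha_1,\ 2\alpha_1+\alpha_2),\qquad(\alpha_1+\alpha_2,\ \alpha_2),
\]
followed by their negatives. We obtain a packing of the $10$-dimensional group $\SO_5$ by five tori.

\subsubsection{Type $G_2$}
Let $\alpha_1$ be short. Then $h=6$, and the layers are
\[
 (\alpha_1,\ 3\alpha_1+\alpha_2),\qquad(2\alpha_1+\alpha_2,\ 3\alpha_1+2\alpha_2),\qquad(\alpha_1+\alpha_2,\ \alpha_2),
\]
followed by their negatives. We obtain a packing of the $14$-dimensional group $G_2$ by seven tori.

\section{Coverings of split groups}\label{section:split}

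The idea of adding a torus that moves a given element into a good open set is taken from \cite{Szabo}. There the complement of the open set is cut out by minors, which can be controlled by the Cauchy--Binet formula. We argue instead with limits along the cocharacter $\lambda$. At each end of the product, we arrange that the relevant limit ranges over a finite set that does not depend on the given element. We then have to check only these finitely many limits.

In this section, $G$ is an arbitrary split reductive group, and $T$, $U$, $U^-$, $B^-$ and $C$ stand for their sets of $k$-points whenever we multiply them.

\subsection{Polynomials whose values are powers}

If $G$ is not adjoint, then the roots in a layer need not take all values on $T(k)$. Let $e$ be the exponent of the finite cokernel of the natural map
\[
 \Hom(\Gm,T)\ \lto\ \Hom(\Z\Phi,\Z),
\]
and let $P\subset k^\times$ be the subgroup of $e$-th powers. We have $e=1$ for adjoint groups and for $\GL_n$. Put
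\[
 \Omega\ =\ \{\,g\in C(k)\mid a_\beta(g)\in P\text{ for all }\beta\in\Phi\,\}.
\]

\begin{lemma}\label{lemma:omega}
 We have $\Omega\subset Tu_1Tu_2\dotsm u_hT$.
\end{lemma}

\begin{proof}
 Let $g\in\Omega$, and write $a_\beta(g)=b_\beta^e$ with $b_\beta\in k^\times$. Fix $m$. Since $\Delta_m$ is part of a basis of $\Z\Phi$, there are cocharacters $\mu_\beta$ of $T$, indexed by $\beta\in\Delta_m$, such that $\langle\beta,\mu_\beta\rangle=e$ and $\langle\beta',\mu_\beta\rangle=0$ for all other $\beta'\in\Delta_m$. The element $\tau_{m-1}=\prod_{\beta\in\Delta_m}\mu_\beta(b_\beta)$ of $T(k)$ satisfies $\beta(\tau_{m-1})=a_\beta(g)$ for all $\beta\in\Delta_m$. Let $\tau_h$ be the component of $g$ in $T$. Now apply Lemma \ref{lemma:coordinates}.
\end{proof}

\begin{definition}
 A field $k$ is \dtext{admissible} for $G$ if $e=1$, or if $k$ is finite, algebraically closed or a local field of characteristic zero. A statement holds for \dtext{large} $k$ if it holds whenever $\#k$ exceeds a finite bound that depends only on the root datum of $G$.
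\end{definition}

\begin{lemma}\label{lemma:powers}
 Given positive integers $M$ and $D$, there is a number $q_1=q_1(e,M,D)$ with the following property. Let $k$ be an admissible field with more than $q_1$ elements, and let $\vphi_1,\dotsc,\vphi_M\in k[z]$ be polynomials of degree at most $D$ such that $\vphi_i(0)\in P$ for all $i$. Then there is a $z\in k^\times$ such that $\vphi_i(z)\in P$ for all $i$.
\end{lemma}

\begin{proof}
 If $P=k^\times$, we only have to avoid $0$ and at most $MD$ roots. This settles the case $e=1$ and the algebraically closed case. If $k$ is a local field of characteristic zero, then $P$ is open in $k$, and every small $z\neq0$ will do.

 Let $k=\F_q$, and put $e'=\gcd(e,q-1)$. We may assume $e'>1$. Choose a character $\chi$ of $k^\times$ of order $e'$; its kernel is $P$. Let $S$ be the set of $z\in k$ at which no $\vphi_i$ vanishes, so that $\#S\geq q-MD$. The number of $z\in S$ with $\vphi_i(z)\in P$ for all $i$ is
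 \[
  \frac{1}{e'^M}\ \sum_{n\in\{0,\dotsc,e'-1\}^M}\ \ \sum_{z\in S}\chi\bigl(\vphi^n(z)\bigr),\qquad\text{where }\vphi^n=\vphi_1^{n_1}\dotsm\vphi_M^{n_M}.
 \]
 Suppose that $\vphi^n=c\,\psi^{e'}$ with $c\in k^\times$ and $\psi\in k[z]$, as is the case for $n=0$. Evaluation at $0$ shows that $c\in P$, and so the inner sum equals $\#S$.

 For all other $n$, we use Weil's estimate (cf.\ \cite[Theorem 5.41]{LN}). It states that a polynomial $\vphi$ with $d$ distinct roots that is not a constant times an $e'$-th power satisfies $|\sum_{z\in k}\chi(\vphi(z))|\leq(d-1)\sqrt q$, where $\chi(0)=0$. Hence the inner sum has absolute value at most $MD(\sqrt q+1)$.

 The number in question is therefore at least $e^{-M}(q-MD)-MD(\sqrt q+1)$. This exceeds $1$ if $q$ is big enough.
\end{proof}

\subsection{The torus at the right end}

Let $U^P$ be the set of those $u\in U(k)$ with $a_\beta(u)\in P$ for all $\beta>0$. Put
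\[
 u_\ast\ =\ \prod_{\beta>0}x_\beta(1)\qquad\text{and}\qquad v_\ast\ =\ \prod_{\beta<0}x_\beta(1).
\]

\begin{proposition}\label{prop:right}
 If $k$ is admissible and large, then $U^PB^-\subset\Omega\,v_\ast^{-1}\,T$.
\end{proposition}

\begin{proof}
 Let $g=uvt$ with $u\in U^P$, $v\in U^-$ and $t\in T$. For $z\in k^\times$, put
 \[
  v(z)\ =\ v\cdot\lambda(z)^{-1}v_\ast\lambda(z)\ \in\ U^- .
 \]
 For a negative root $\beta$, let $n_\beta=-\langle\beta,\lambda\rangle$, which is positive. Conjugation by $\lambda(z)^{-1}$ is an automorphism of the group scheme $U^-$ that multiplies $a_\beta$ by $z^{n_\beta}$. Consequently, $a_\beta(vv')$ is a homogeneous polynomial of degree $n_\beta$ in the root coordinates of $v$ and $v'$, where each $a_\gamma$ is given the degree $n_\gamma$.

 The terms of this polynomial that involve no coordinate of $v$ add up to $a_\beta(v')$, as one sees by setting $v=1$. Every other term has degree less than $n_\beta$ in the coordinates of $v'$. Since $a_\beta(v_\ast)=1$, we conclude that $a_\beta(v(z))$ is a monic polynomial in $z$ of degree $n_\beta$, no matter what $v$ is.

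 It follows that
 \[
  \psi_\beta(y)\ =\ y^{en_\beta}\,a_\beta\bigl(v(y^{-e})\bigr)
 \]
 is a polynomial in $y$ of degree at most $en_\beta$ with $\psi_\beta(0)=1$. By Lemma \ref{lemma:powers}, there is a $y\in k^\times$ with $\psi_\beta(y)\in P$ for all $\beta<0$. For $z=y^{-e}$, all root coordinates of $v(z)$ lie in $P$. Hence $u\,v(z)\,\lambda(z)^{-1}\in\Omega$, and
 \[
  g\ =\ u\,v(z)\,\lambda(z)^{-1}\cdot v_\ast^{-1}\cdot\lambda(z)\,t .\qedhere
 \]
\end{proof}

\subsection{The torus at the left end}

In order to obtain bounds that do not depend on $k$, we fix some data over $\Z$. Cover $C$ by finitely many principal open subsets $G_{d_i}\subset C$ of $G$, where $d_i\in\Z[G]$. After replacing each $d_i$ by a power, we can write $a_\beta=f_{\beta,i}/d_i$ on $G_{d_i}$, with $f_{\beta,i}\in\Z[G]$.

\begin{lemma}\label{lemma:gamma}
 If $k$ is admissible and large, then there is a $\gamma\in G(k)$ such that $\gamma\dot w\in U^PB^-$ for all $w\in W$.
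\end{lemma}

\begin{proof}
 In the first step, we find a $\gamma_1\in G(k)$ with $\gamma_1\dot w\in C$ for all $w\in W$. Since $C_k$ is not empty, some $d_i$ is nonzero in $k[G]$. As $G_k$ is integral, the function
 \[
  g\ \longmapsto\ \prod_{w\in W}d_i(g\dot w)
 \]
 restricts to a nonzero Laurent polynomial on $C_k\simeq\A_k^\Phi\times T_k$. It comes from one of finitely many elements of $\Z[C]$, so that its exponents are bounded independently of $k$. If $k$ is large, there is a point $\gamma_1\in C(k)$ at which it does not vanish.

 In the second step, we write $\gamma_1\dot w=n_wb_w$ with $n_w\in U$ and $b_w\in B^-$. For $z\in k^\times$, we have
 \[
  u_\ast\lambda(z)\gamma_1\,\dot w\ =\ u_\ast\,\lambda(z)n_w\lambda(z)^{-1}\cdot\lambda(z)b_w .
 \]
 For $\beta>0$, the coordinate $a_\beta\bigl(u_\ast\lambda(z)n_w\lambda(z)^{-1}\bigr)$ is a polynomial in $z$. Its degree is at most $\langle\beta,\lambda\rangle$, by homogeneity as in the previous proof, and its constant term is $a_\beta(u_\ast)=1$. Apply Lemma \ref{lemma:powers} to these polynomials for all $\beta>0$ and all $w\in W$ at once. For the resulting $z$, the element $\gamma=u_\ast\lambda(z)\gamma_1$ has the required property.
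\end{proof}

\begin{proposition}\label{prop:left}
 Let $k$ be admissible and large, and let $\gamma$ be as in Lemma \ref{lemma:gamma}. Then $G(k)=\gamma T\gamma^{-1}\cdot U^PB^-$.
\end{proposition}

\begin{proof}
 Let $g\in G(k)$. By the Bruhat decomposition, $\gamma^{-1}g=n\dot wb$ with $n\in U$, $w\in W$ and $b\in B^-$. The map
 \[
  F(z)\ =\ \gamma\cdot\lambda(z)n\lambda(z)^{-1}\cdot\dot w
 \]
 extends to a morphism $\A^1_k\to G_k$ with $F(0)=\gamma\dot w$. For $z\neq0$, we have
 \begin{equation}\label{eq:left}
  \gamma\lambda(z)\gamma^{-1}g\ =\ F(z)\cdot\dot w^{-1}\lambda(z)\dot w\,b\ \in\ F(z)B^- .
 \end{equation}

 Let $f\in\Z[G]$. Then $f(g_1ng_2)$ is a polynomial in the root coordinates of $n\in U$ with coefficients in $\Z[G\times G]$. Hence $f(F(z))$ is a polynomial in $z$ whose degree is bounded in terms of $f$ alone.

 Choose $i$ with $d_i(\gamma\dot w)\neq0$, and consider the polynomials
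 \[
  d_i(F(z))^e\qquad\text{and}\qquad f_{\beta,i}(F(z))\,d_i(F(z))^{e-1}\quad\text{for }\beta>0 .
 \]
 Their values at $0$ are $d_i(\gamma\dot w)^e$ and $a_\beta(\gamma\dot w)\,d_i(\gamma\dot w)^e$, which lie in $P$ by the choice of $\gamma$. Their number and their degrees are bounded independently of $k$, $\gamma$ and $g$. Lemma \ref{lemma:powers} gives a $z\in k^\times$ at which all of them take values in $P$.

 For this $z$, we have $F(z)\in C(k)$ and $a_\beta(F(z))\in P$ for all $\beta>0$. This means that $F(z)\in U^PB^-$. By \eqref{eq:left}, we obtain $g\in\gamma\lambda(z)^{-1}\gamma^{-1}\cdot U^PB^-$.
\end{proof}

\subsection{The covering theorem}

\begin{theorem}\label{thm:cover}
 Let $G$ be a split reductive group, and let $k$ be admissible and large. Then there is a $\gamma\in G(k)$ such that
 \[
  G(k)\ =\ \gamma T\gamma^{-1}\cdot Tu_1Tu_2\dotsm u_hT\cdot v_\ast^{-1}T .
 \]
 In particular, $G(k)$ is a product of $h+3$ conjugates of $T(k)$.
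\end{theorem}

\begin{proof}
 Propositions \ref{prop:left} and \ref{prop:right} give $G(k)=\gamma T\gamma^{-1}\cdot\Omega\cdot v_\ast^{-1}T$, and the formula follows from Lemma \ref{lemma:omega}. Its right hand side contains $h+3$ copies of $T$. By Lemma \ref{lemma:translate}, it is a translate of a product of $h+3$ conjugates of $T(k)$. Since the translate is all of $G(k)$, so is the product.
\end{proof}

\begin{corollary}\label{cor:simple}
 Fix an irreducible root system with Coxeter number $h$. Let $S$ be the finite simple Chevalley group of this type over $\F_q$, and let $H\subset S$ be the image of the split torus. If $q$ is large, then the least number of conjugates of $H$ whose product is $S$ is $h+2$ or $h+3$.
\end{corollary}

\begin{proof}
 The group $S$ is the image of $G(\F_q)$ in the adjoint group, where $G$ is simply connected. Apply Theorem \ref{thm:cover} and Proposition \ref{prop:counting} (2).
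\end{proof}

\section{Coverings of compact groups}\label{section:compact}

\subsection{Two commuting families of $\SU(2)$'s}

In this section, $K$ is a non-abelian compact connected Lie group with maximal torus $T$ and simple roots $\alpha_i$, where $i\in I$. The number $h$ is again the largest Coxeter number of a simple factor. Let $\vphi_i:\SU(2)\to K$ be the homomorphism attached to $\alpha_i$. It maps the diagonal torus $D$ of $\SU(2)$ into $T$.

Write $I=I_+\amalg I_-$ in such a way that the roots in each part are mutually orthogonal. We may assume that each component of the Dynkin diagram has at least as many vertices in $I_+$ as in $I_-$. The groups $\vphi_i(\SU(2))$ with $i\in I_+$ commute with each other and are normalized by $T$, and likewise for $I_-$. Define
\[
 L_\pm=T\cdot\prod_{i\in I_\pm}\vphi_i(\SU(2)),\qquad A_\pm=\prod_{i\in I_\pm}\vphi_i(\SO(2)),\qquad Z_\pm=\Bigl(\,\bigcap_{i\in I_\pm}\ker\alpha_i\Bigr)^{\!\circ},
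\]
and put $T_\pm=A_\pm Z_\pm$.

\begin{lemma}\label{lemma:compact}\
 \begin{enumerate}
  \item We have $L_\pm=TA_\pm T$ and $T=Z_+Z_-$.
  \item The groups $A_\pm$ and $Z_\pm$ commute, and $T_\pm$ is a maximal torus of $K$.
  \item We have $K=L_+L_-L_+\dotsm$, with $h$ alternating factors.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1): The first equality follows from Euler's decomposition $\SU(2)=D\cdot\SO(2)\cdot D$. Since the simple roots are linearly independent, $\Lie T=\Lie Z_++\Lie Z_-$. This gives the second equality.

 (2): The torus $Z_\pm$ centralizes $\vphi_i(\SU(2))$ for $i\in I_\pm$. Choose $\kappa\in\SU(2)$ with $\kappa\,\SO(2)\,\kappa^{-1}=D$. Then $\prod_{i\in I_\pm}\vphi_i(\kappa)$ conjugates $T_\pm$ to $Z_\pm\cdot\prod_{i\in I_\pm}\vphi_i(D)=T$.

 (3): This is the surjectivity of the Bott--Samelson map (cf.\ \cite{BottSamelson}), whose proof we recall. Let $B\supset T$ be the Borel subgroup of the complexification $K_{\mathbb C}$ that belongs to the positive roots. Let $P_i\supset B$ be the minimal parabolic subgroups, and put $K_i=T\vphi_i(\SU(2))$. Then $P_i=K_iB$. If $s_{i_1}\dotsm s_{i_N}$ is a reduced expression for the longest element of $W$, then
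 \[
  K_{\mathbb C}\ =\ P_{i_1}\dotsm P_{i_N}\ =\ K_{i_1}\dotsm K_{i_N}B .
 \]
 Since $K\cap B=T$, it follows that $K=K_{i_1}\dotsm K_{i_N}$.

 Now consider the word that lists $I_+,I_-,I_+,\dotsc$ in $h$ blocks. Take a component of rank $r'$ and Coxeter number $h'$. By the choice of $I_+$, the word has at least $r'h'/2$ letters from this component. By Theorem \ref{thm:steinberg}, the first $r'h'/2$ of them form a reduced expression for the longest element of the component. Thus the word contains a reduced expression for the longest element of $W$ as a subword, and the claim follows.
\end{proof}

\subsection{The covering theorem for compact groups}

For the unitary group, part (3) of the lemma is the rectangular mesh of \cite{Clements}. The device of absorbing the diagonal factors between consecutive layers into these layers is that of Bell and Walmsley (\cite{BellWalmsley}).

\begin{theorem}\label{thm:compact}
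 The group $K$ is a product of $h+2$ maximal tori. Namely,
 \[
  K\ =\ T\cdot T_+T_-T_+\dotsm\cdot T,
 \]
 with $h$ alternating factors in the middle.
\end{theorem}

\begin{proof}
 By Lemma \ref{lemma:compact}, we have $K=TA_+TA_-T\dotsm T$, with $h$ factors $A_\pm$. Write each $T$ that stands between $A_+$ and $A_-$ as $Z_+Z_-$, and each $T$ that stands between $A_-$ and $A_+$ as $Z_-Z_+$. Then every $Z_\pm$ is adjacent to a factor $A_\pm$ of the same sign, and $Z_\pm A_\pm Z_\pm=T_\pm$.
\end{proof}

\section{Comparison of the upper and lower bounds}\label{section:summary}

We gather the results for a simple root system in one statement.

\begin{theorem}\label{thm:summary}
 Let $G$ be a split almost simple group with Coxeter number $h$.
 \begin{enumerate}
  \item If $G$ is adjoint and $k$ is algebraically closed or a large finite field, then $\Tpn(G_k)=h+1$.
  \item If $k$ is algebraically closed, then $h+1\leq\Tcn(G_k)\leq h+3$.
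  \item If $k$ is a large finite field, then $h+2\leq\Tcn(G_k)\leq h+3$.
  \item If $k$ is a local field of characteristic zero, or if $G$ is adjoint and $k$ is any infinite field, then $\Tcn(G_k)\leq h+3$.
  \item The least number of maximal tori whose product is the compact form of $G$ is $h+1$ or $h+2$.
 \end{enumerate}
\end{theorem}

\begin{proof}
 Part (1) follows from Theorem \ref{thm:open} and Proposition \ref{prop:counting} (1) and (3). The upper bounds in (2), (3) and (4) are Theorem \ref{thm:cover}, and the lower bounds are Proposition \ref{prop:counting} (1) and (2). The upper bound in (5) is Theorem \ref{thm:compact}. The lower bound in (5) holds because a smooth map from a manifold of dimension less than $r(h+1)$ to the group has an image of measure zero.
\end{proof}

For the adjoint exceptional groups over an algebraically closed field, we obtain the following values. The last row shows the upper bound of \cite{Szabo}.
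\[
 \begin{array}{l|ccccc}
  & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
  \text{packing number} & 7 & 13 & 13 & 19 & 31\\
  \text{covering number at least} & 7 & 13 & 13 & 19 & 31\\
  \text{covering number at most} & 9 & 15 & 15 & 21 & 33\\
  2\dim G-2\rk G+2 & 26 & 98 & 146 & 254 & 482
 \end{array}
\]

\section{Concluding remarks}

\subsection{On products of $h+1$ tori}

Let $k$ be algebraically closed, and let $G$ be almost simple of rank $r$. Theorem \ref{thm:open} shows that a product of $h+1$ maximal tori can be dense in $G$. It can be all of $G$ only in very special position.

\begin{proposition}
 Fix maximal tori $T_1,\dotsc,T_h$. The maximal tori $T_0$ with $G=T_0T_1\dotsm T_h$ lie in a closed subset of codimension at least $r$ in the variety of all maximal tori.
\end{proposition}

\begin{proof}
 Choose $g\in G(k)$ with $gT_hg^{-1}=T_0$, and write $g=t_0\dotsm t_h$ with $t_i\in T_i(k)$. Then $T_0$ is the conjugate of $T_h$ by $t_1\dotsm t_{h-1}$. These conjugates form a family of dimension at most $r(h-1)$, whereas the variety of maximal tori has dimension $rh$.
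\end{proof}

In rank one, no special position helps.

\begin{proposition}
 The group $\PGL_2$ is not a product of three maximal tori. Hence its covering number is $4$.
\end{proposition}

\begin{proof}
 Assume the contrary, and let $T$ be the diagonal torus. After left and right translation, we have $\PGL_2=T\ell\,T$ with $\ell=aTb$ for some $a,b\in\PGL_2$. The set $\ell$ lies on a line in the projective space of $2\times2$ matrices. It must contain a diagonal matrix, and also an upper triangular matrix that is not diagonal. Thus the lower left entry vanishes at two points of the line, and so on all of it. Then $T\ell\,T$ consists of upper triangular matrices, which is absurd. The upper bound $4$ is the case $n=2$ of the theorem in \cite{Szabo}.
\end{proof}

\subsection{Loose ends}

The proof of Theorem \ref{thm:cover} spends one torus on the positive root coordinates and another one on the negative root coordinates. For $\PGL_n$, Szab\'o needs only one additional torus. We do not know whether one is enough in every type. A positive answer would give the exact value $h+2$ in Theorem \ref{thm:summary} (3).

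Our arguments use cocharacters defined over $k$, and so they do not apply to anisotropic tori over finite fields. It would be interesting to know whether every finite group of Lie type over a large field, twisted or not, is a product of $h+c$ conjugates of any given maximal torus, for an absolute constant $c$.

\end{document}
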